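\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\OP}{OP}
\newcommand{\R}{\mathbb R}
\newcommand{\Rb}{\overline{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\PD}{P_{1,\mathrm D}}

\begin{document}

\title[Trace expansions by Euler's equation]
{Trace expansions on manifolds with boundary\\ by Euler's equation}
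\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=P_++G$ be an operator of integer order and class $0$ in the Boutet de
Monvel calculus, and let $\PD$ be the Dirichlet realization of a second-order
strongly elliptic differential operator. Grubb and Schrohe proved that
$\Tr(A(\PD-\lambda)^{-k})$, $\Tr(Ae^{-t\PD})$ and $\Tr(A\PD^{-s})$ have full
expansions in which the noncommutative residue of $A$ appears as a coefficient.
We give a short proof. With coefficients frozen, each homogeneous term of $A$
contributes to the heat trace functions $F$ of $\e=\sqrt t$ such that
$\e F'-aF$ is smooth up to $\e=0$ for some integer $a$. Integrating this
equation gives the expansion, and the divergence theorem gives the residue.
The principal symbol of $P_1$ need not be scalar.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the traces obtained by composing an operator $A$ from
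Boutet de Monvel's calculus \cite{BM71} with the resolvent, the heat operator
or the complex powers of an auxiliary elliptic boundary problem. Our purpose is
to derive the theorem of Grubb and Schrohe \cite{GSc01} on these traces from a
first-order ordinary differential equation.

On a closed manifold, the noncommutative residue of Wodzicki \cite{W84} and
Guillemin \cite{Gu85} has two descriptions. It is the integral of one symbol
component over the cosphere bundle, and it is a residue of a zeta function.
The corresponding full resolvent expansions are found in Grubb and Seeley
\cite{GS95}.

Now let $X$ be a compact $n$-dimensional manifold with boundary $X'$, embedded
in a closed manifold $\widetilde X$, and let $E$ be a vector bundle over
$\widetilde X$. We consider $A=P_++G$ acting in $E|_X$. Here $P$ is a classical
pseudodifferential operator ($\psi$do) of order $\nu\in\mathbb Z$ satisfying
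the transmission condition, $P_+=r^+Pe^+$ is its truncation to $X$, and $G$ is
a polyhomogeneous singular Green operator of order $\nu$ and class $0$.
Fedosov, Golse, Leichtnam and Schrohe \cite{FGLS96} defined
$\res A=\res P_++\res G$ by the invariant expressions
\begin{equation}\label{res}
\begin{aligned}
\res P_+&=(2\pi)^{-n}\int_X\int_{|\xi|=1}\tr p_{-n}(x,\xi)\,dS\,dx,\\
\res G&=(2\pi)^{1-n}\int_{X'}\int_{|\xi'|=1}\tr\,(\tr_ng)_{1-n}(x',\xi')\,dS\,dx',
\end{aligned}
\end{equation}
where $\tr$ is the fiber trace and $\tr_n$ is the normal trace, recalled in
Section 2.

The auxiliary operator $P_1$ is a strongly elliptic second-order differential
operator in $E$. As in \cite{GSc01}, $P_1$ and its Dirichlet realization $\PD$
on $X$ are taken with positive lower bounds. There are then regions
\begin{equation}\label{W}
W=\{z\in\mathbb C: |z|\le r\ \text{ or }\ |\arg z|\le\tfrac\pi2+\theta_0\},
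\qquad r,\theta_0>0,
\end{equation}
such that $P_1+z$ and its Dirichlet problem are invertible for $z\in W$ and
parameter-elliptic on the rays of $W$, see \cite[Sect.~3.3]{G96}. We fix any
such $W$. Strong ellipticity and positivity will be used only through the
existence of $W$.

\begin{theorem}[Grubb--Schrohe]\label{main}
Let $k>(n+\nu)/2$ be a positive integer. Then
\begin{align}
\Tr\bigl(A(\PD-\lambda)^{-k}\bigr)&\sim
\sum_{j\ge0}c_j(-\lambda)^{\frac{n+\nu-j}2-k}
+\sum_{l\ge0}\bigl(c'_l\log(-\lambda)+c''_l\bigr)(-\lambda)^{-\frac l2-k},
\tag{I}\\
\Tr\bigl(Ae^{-t\PD}\bigr)&\sim
\sum_{j\ge0}\tilde c_j\,t^{\frac{j-n-\nu}2}
+\sum_{l\ge0}(-\tilde c'_l\log t+\tilde c''_l)\,t^{\frac l2},\tag{II}\\
\Gamma(s)\Tr\bigl(A\PD^{-s}\bigr)&\sim
\sum_{j\ge0}\frac{\tilde c_j}{s+\frac{j-n-\nu}2}
+\sum_{l\ge0}\Bigl(\frac{\tilde c'_l}{(s+\frac l2)^2}
+\frac{\tilde c''_l}{s+\frac l2}\Bigr).\tag{III}
\end{align}
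Here $-\lambda\to\infty$ in $W$, $t\to0+$, and {\rm(III)} lists the singular
parts of a meromorphic extension to $\mathbb C$. The two sets of coefficients
are related by the universal formulas \eqref{coeff}. In particular
$c'_0=\tilde c'_0$, and
\begin{equation}\label{resformula}
\res A=2c'_0=\operatorname{ord}P_1\cdot\Res_{s=0}\Tr\bigl(A\PD^{-s}\bigr).
\end{equation}
\end{theorem}

This is \cite[Theorems 1.1 and 6.1]{GSc01}, without the assumption made there
that $P_1$ has scalar principal symbol near $X'$. The original proof decomposes
the resolvent symbols into partial fractions in $\xi_n$, expands the symbols of
$A$ in Laguerre functions, and evaluates the compositions by residue calculus.
The resulting series are summed in the weakly parametric symbol classes of
\cite{GS95}, so that the expansion theorem of that paper applies. The method is
developed further in \cite{GSc04}. Grubb \cite{G08} allows more general
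auxiliary problems, with expansions that stop at the order of the first
logarithm. To our knowledge, no other proof of the full expansions has appeared.

None of these tools is needed below. We take for granted the continuity of
Boutet de Monvel operators and the classical resolvent parametrix for a
differential boundary problem. Both are also starting points of \cite{GSc01},
and each concerns only one of the two factors. The composition is handled by
one observation: the Euler vector field centered at a boundary point is tangent
to the boundary, so it commutes with truncation. Hence one scaling argument
applies to $\psi$do's, truncated $\psi$do's and singular Green operators alike,
and no composed symbol has to be computed.

Scaling arguments of this kind are known in other settings. Gil and Loya
\cite[Sect.~5]{GL08} apply operators $z\partial_z-\gamma$ to integrals of
cut-off homogeneous symbols to obtain trace expansions for cone operators.
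Homogeneity modulo smooth kernels underlies the descriptions of $\psi$do's by
Debord and Skandalis \cite{DS14} and van Erp and Yuncken \cite{EY19}.
Wodzicki's residue is treated as a defect of homogeneity by Dang and Wrochna
\cite{DW21} and by Couchet and Yuncken \cite{CY23}. What we add is the
application at the boundary, cases (b) and (c) of Proposition~\ref{model}, and
the reduction of Theorem~\ref{main} to it.

\smallskip
\emph{Plan of the paper:} Section 2 describes the two factors and splits the
heat trace into three terms. Section 3 contains the scaling argument for frozen
coefficients, and Section 4 applies it to the three terms. Section 5 passes
from the heat trace to (I) and (III). The Appendix recalls how the form of the
heat kernel follows from that of the resolvent.

\section{The structure of the two factors}

\subsection{The operator $A$}
We use the standard notions of \cite[Ch.~2]{G96} on $\R^n_+=\{x_n>0\}$, with
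symbol estimates uniform in $x$. Thus $P=\OP(p)$ with
$p\sim\sum_{m\le\nu}p_m$, where $p_m(x,\xi)$ is smooth, and homogeneous of
degree $m$ for $|\xi|\ge1$. The transmission condition reads
\[
\partial_x^\beta\partial_\xi^\alpha p_m(x',0,0,-1)
=(-1)^{m-|\alpha|}\,\partial_x^\beta\partial_\xi^\alpha p_m(x',0,0,1)
\quad\text{for all }\alpha,\beta,m .
\]
It is inherited by the homogeneous terms, by the Taylor coefficients and
remainders at $x_n=0$, and by the symbols obtained by freezing $x'$.

The operator $G$ has the kernel
$(2\pi)^{1-n}\int e^{i(x'-y')\cdot\xi'}\tilde g(x',x_n,y_n,\xi')\,d\xi'$, where
\begin{equation}\label{gest}
\bigl|(x_n,y_n)^\delta\,\partial_{x_n,y_n}^\gamma\partial_{x'}^\beta
\partial_{\xi'}^\alpha\tilde g\bigr|
\le C\langle\xi'\rangle^{\nu+1-|\delta|+|\gamma|-|\alpha|}
\end{equation}
for all multi-indices. Moreover $\tilde g\sim\sum_{m\le\nu}\tilde g_m$, with
$\tilde g_m$ of order $m$ and
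\begin{equation}\label{ghom}
\tilde g_m(x',x_n/\rho,y_n/\rho,\rho\xi')=\rho^{m+1}\tilde g_m(x',x_n,y_n,\xi')
\qquad(\rho\ge1,\ |\xi'|\ge1).
\end{equation}
The normal trace has the homogeneous terms
$(\tr_ng)_m=\int_0^\infty\tilde g_m(x',v,v,\xi')\,dv$. By \eqref{gest},
$x_n^lG$ has order $\nu-l$.

The first standard fact we use is that $P_++G$ is continuous in the Schwartz
space $\cS(\Rb^n_+)$, and from $H^\sigma(\R^n_+)$ to $H^{\sigma-\nu}(\R^n_+)$
for $\sigma\ge0$, with bounds given by symbol seminorms
\cite[Sect.~2.5]{G96}. Call a function $u$ on $\R^n$ \emph{piecewise Schwartz}
if its restrictions $r^\pm u$ lie in $\cS(\Rb^n_\pm)$. By extending $r^-u$ to
$\R^n$ we can write such a $u$ as the sum of an element of $\cS(\R^n)$ and an
element of $e^+\cS(\Rb^n_+)$. Therefore
\[
\cA=r^+P+Gr^+
\]
maps the piecewise Schwartz functions continuously into $\cS(\Rb^n_+)$, and
\begin{equation}\label{sob}
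\sup|\cA u|\le C\bigl(\|r^+u\|_{H^\sigma}+\|r^-u\|_{H^\sigma}\bigr)
\qquad(\sigma\ge0,\ \sigma>\nu+n/2).
\end{equation}
Note that $A=\cA e^+$. The transmission condition plays no further role.

\subsection{The heat kernels}
Let $\widetilde H_\e(y,x)$ and $H_\e(y,x)$, $0<\e\le1$, be the smooth kernels
of $e^{-\e^2P_1}$ on $\widetilde X$ and of $e^{-\e^2\PD}$ on $X$. We extend
$H_\e$ by zero to $y\notin X$. Let $\cB$ be the space of matrix functions
$b(y,\tau)$ on $\R^n\times\Rb_+$ that are Schwartz on each of the two sets
$\Rb^n_\pm\times\Rb_+$. Coordinate patches are taken to be boxes over which $E$
is trivial, and in which $X$ is given by $x_n\ge0$ if they meet $X'$.

The second standard fact is the description of $H_\e$ as an interior kernel
plus a boundary layer. It goes back to Seeley \cite{S69} and Greiner
\cite{Gr71}; a derivation of the following form is included in the Appendix.

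\begin{proposition}\label{heat}
Off the diagonal, $H_\e$ is $O(\e^\infty)$ with all derivatives, locally
uniformly. The same holds for $H_\e-\widetilde H_\e$ on
$X^\circ\times X^\circ$. In a coordinate patch,
\begin{equation}\label{hint}
\widetilde H_\e(y,x)\sim\sum_{j\ge0}\e^{j-n}h_j\Bigl(x,\frac{y-x}\e\Bigr),
\qquad \int_{\R^n} h_0(x,w)\,dw=I,
\end{equation}
with $h_j$ smooth in $x$ with values in $\cS(\R^n)$. In a boundary patch, for
$x_n\ge0$,
\begin{equation}\label{hbd}
(H_\e-\widetilde H_\e)(y,x)\sim
\sum_{j\ge0}\e^{j-n}b_j\Bigl(x',\frac{y-(x',0)}\e,\frac{x_n}\e\Bigr),
\end{equation}
with $b_j$ smooth in $x'$ with values in $\cB$. Here $\sim$ means that, for
each $N$, the error after sufficiently many terms is $O(\e^N)$ in $C^N$ on
compact sets (in \eqref{hbd}, on each side of $y_n=0$).
\end{proposition}

\subsection{The three terms}
Let $\cE$ be the space of functions on $(0,1]$ having an expansion
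\[
F(\e)\sim\sum_{l\ge\min(0,-n-\nu)}a_l\,\e^l
+\sum_{l\ge\max(0,-n-\nu)}a'_l\,\e^l\log\e\qquad(\e\to0),
\]
and let $\ell(F)$ be the coefficient of $\e^0\log\e$. We are going to prove
\begin{equation}\label{goal}
T(\e):=\Tr\bigl(Ae^{-\e^2\PD}\bigr)\in\cE,\qquad \ell(T)=-\res A .
\end{equation}
If $F\in\cE$, then $\e F\in\cE$ and $\ell(\e F)=0$. If for every $N\ge1$ we
have $F=F_N+O(\e^N)$ with $F_N\in\cE$, then $F\in\cE$ and
$\ell(F)=\ell(F_N)$. Since $\cE$ contains the polynomials, we may thus
disregard remainders that are $O(\e^N)$, or of class $C^N$ on $[0,1]$, provided
$N$ can be made arbitrarily large. We call them \emph{negligible}.

The operator $Ae^{-\e^2\PD}$ has a smooth kernel, so
$T(\e)=\int_X\tr\,[AH_\e(\cdot,x)](x)\,dx$. Take a partition of unity
$\{\chi_i\}$ so fine that any two members with intersecting supports are
supported in a common patch, and write $A=\sum\chi_iA\chi_{i'}$. Terms with
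disjoint supports have residue zero and contribute $O(\e^\infty)$ to $T$. We
may therefore assume that the kernels of $P$ and $G$ are compactly supported in
one patch. For a boundary patch, $T=T_1+T_2+T_3$ with
\begin{equation}\label{three}
\begin{gathered}
T_1=\int_X\tr\,[P\widetilde H_\e(\cdot,x)](x)\,dx,\qquad
T_2=\int_X\tr\,[Gr^+\widetilde H_\e(\cdot,x)](x)\,dx,\\
T_3=\int_X\tr\,[\cA(H_\e-\widetilde H_\e)(\cdot,x)](x)\,dx .
\end{gathered}
\end{equation}
In an interior patch, $G$ has a smooth kernel and can be absorbed in $P$. Then
$T=T_1+O(\e^\infty)$.

\section{Trace calculations for frozen coefficients}

\begin{example}
The mechanism is visible in $F(\e)=\int_{\R^n}p(\xi)e^{-\e^2|\xi|^2}d\xi$, with
$p$ smooth, and homogeneous of degree $m$ for $|\xi|\ge1$. On the exponential,
$\e\partial_\e$ acts as $\xi\cdot\partial_\xi$. Integration by parts gives
\[
\e F'+(n+m)F=\int_{|\xi|\le1}(mp-\xi\cdot\partial_\xi p)\,e^{-\e^2|\xi|^2}d\xi .
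\]
The right-hand side is smooth at $\e=0$, and this forces an expansion of $F$.
For $m=-n$ its value at $\e=0$ is $-\int_{|\xi|=1}p\,dS$, which is then the
coefficient of $\log\e$.
\end{example}

In this section $p=p(\xi)$ is independent of $x$, and
$\tilde g=\tilde g(x_n,y_n,\xi')$ is independent of $x'$. Both have integer
order at most $\nu$. Let $h\in\cS(\R^n)$, put $e_n=(0,\dots,0,1)$, and write
\[
h_\e(y)=\e^{-n}h(y/\e),\qquad \varphi_\e(y,\tau)=\e^{-n}\varphi(y/\e,\tau/\e).
\]
We consider three kinds of (matrix-valued) functions:
\begin{itemize}
\item[(a)] $F(\e)=[\cA h_\e](0)$, where now $\cA=P$ and no transmission
condition is imposed;
\item[(b)] $F(\e)=\int_0^\infty[\cA\varphi_\e(\cdot,\tau)](\tau e_n)\,d\tau$,
with $\cA=Gr^+$ and $\varphi(y,\tau)=h(y-\tau e_n)$;
\item[(c)] the same integral, with $\cA=r^+P+Gr^+$ and $\varphi\in\cB$.
\end{itemize}
The integrands are smooth in $(\e,\tau)$. Together with their derivatives they
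decrease rapidly in $\tau$, locally uniformly in $\e>0$. In case (c) this
follows from the decay of $\varphi$. In case (b) it follows from \eqref{sob}
for the operators $x_n^l\partial_{x_n}^{l'}G$, because the Sobolev norms of
$\varphi_\e(\cdot,\tau)$ and of its $(\e,\tau)$-derivatives are bounded in
$\tau$.

\begin{proposition}\label{model}
In each case $F\in\cE$, and $\ell(F)$ equals, respectively,
\[
\text{\rm(a)}\ -(2\pi)^{-n}\!\int_{|\xi|=1}\!p_{-n}\,dS\int h,\qquad
\text{\rm(b)}\ -(2\pi)^{1-n}\!\int_{|\xi'|=1}\!(\tr_ng)_{1-n}\,dS\int h,\qquad
\text{\rm(c)}\ 0 .
\]
If the data depend smoothly on a parameter in a compact set, the expansion is
uniform in the parameter and has continuous coefficients.
\end{proposition}

\begin{proof}
\emph{Step 1: low order.} Suppose that the order of $\cA$ is less than $-n-N$.
By the symbol estimates, its kernel $K(x,y)$ is $C^N$ with bounded derivatives.
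In (b) and (c) this holds for $y$ in each closed half-space, and in (b) the
derivatives also decrease rapidly in $x_n$. A change of variables gives, in the
three cases,
\begin{equation}\label{low}
\begin{aligned}
\text{(a)}\quad F(\e)&=\int K(0,\e w)\,h(w)\,dw,\\
\text{(b)}\quad F(\e)&=\int\!\!\int_0^\infty
K\bigl((0,v+\e w_n^-),(\e w',v+\e w_n^+)\bigr)\,h(w)\,dv\,dw,\\
\text{(c)}\quad F(\e)&=\e\int\!\!\int_0^\infty
K(\e\tau e_n,\e y)\,\varphi(y,\tau)\,d\tau\,dy .
\end{aligned}
\end{equation}
In (b) we have put $y=\tau e_n+\e w$, $v=\min(\tau,y_n)$ and
$w_n^\pm=\max(\pm w_n,0)$. Differentiation under the integrals shows that
$F\in C^N[0,1]$, and $F(0)$ equals
\begin{equation}\label{zero}
\text{(a)}\ K(0,0)\int h,\qquad
\text{(b)}\ \int_0^\infty K(ve_n,ve_n)\,dv\int h,\qquad
\text{(c)}\ 0 .
\end{equation}
In particular, the remainders in the expansions of $p$ and $\tilde g$ give
negligible terms. We may thus assume that $p=p_m$ and $\tilde g=\tilde g_m$ for
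some $m\le\nu$.

\smallskip
\emph{Step 2: Euler's equation.} Let $V=x\cdot\partial_x$ be the Euler field on
$\R^n$. Since $x_n\delta(x_n)=0$, it acts on piecewise Schwartz functions
separately on the two sides of $x_n=0$. Put
\[
\cA'=[V,\cA]+m\cA .
\]
Integration by parts shows that $\cA'$ has the same form as $\cA$, with
\begin{equation}\label{defect}
p'=(m-\xi\cdot\partial_\xi)p,\qquad
\tilde g'=(m+1+x_n\partial_{x_n}+y_n\partial_{y_n}-\xi'\cdot\partial_{\xi'})\tilde g .
\end{equation}
There is no boundary term, since $y_n\partial_{y_n}$ vanishes at $y_n=0$. By
homogeneity, $p'=0$ for $|\xi|\ge1$, and by \eqref{ghom}, $\tilde g'=0$ for
$|\xi'|\ge1$. So $\cA'$ has order $-\infty$. Let $f$ be defined like $F$, with
$\cA'$ in place of $\cA$. By Step 1, $f\in C^\infty[0,1]$. We claim that
\begin{equation}\label{euler}
\e F'+(d+m)F=f,\qquad
\text{with $d=n$ in (a), and $d=n-1$ in (b) and (c).}
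\end{equation}
In case (a) this follows from $\e\partial_\e h_\e=-(n+V)h_\e$ and
$[VPh_\e](0)=0$. In cases (b) and (c) let $\psi(\e,\tau)$ be the integrand
defining $F$. With the right-hand sides evaluated at the point $\tau e_n$,
\[
\e\partial_\e\psi=-\cA(n+V+\tau\partial_\tau)\varphi_\e,\qquad
\partial_\tau(\tau\psi)=(\cA+V\cA+\cA\,\tau\partial_\tau)\varphi_\e .
\]
The sum of these is $((1-n)\cA+[V,\cA])\varphi_\e=(\cA'-(d+m)\cA)\varphi_\e$.
Since $\int_0^\infty\partial_\tau(\tau\psi)\,d\tau=0$, integration in $\tau$
gives \eqref{euler}.

\smallskip
\emph{Step 3: integration.} Put $a=-d-m$, an integer $\ge-n-\nu$. By
\eqref{euler},
\[
F(\e)=\e^a\Bigl(F(1)-\int_\e^1\rho^{-a-1}f(\rho)\,d\rho\Bigr).
\]
Insert $f(\rho)=\sum_{0\le l<N}f_l\rho^l+O(\rho^N)$ with $N>a$, and write
$\int_\e^1=\int_0^1-\int_0^\e$ for the remainder. This gives
\[
F(\e)=c\,\e^a+f_a\,\e^a\log\e
+\sum_{0\le l<N,\ l\ne a}\frac{f_l}{l-a}\,\e^l+O(\e^N)
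\]
with a constant $c$, where $f_a=0$ if $a<0$. Hence $F\in\cE$. Moreover
$\ell(F)=0$ unless $m=-d$, and in that case $\ell(F)=f(0)$.

So let $m=-d$, and apply \eqref{zero} to $\cA'$. In case (c), $f(0)=0$. Put
$q=p_{-n}$ in case (a) and $q=(\tr_ng)_{1-n}$ in case (b); this is a function
of $\eta\in\R^d$. In case (a), $p'=(-d-\eta\cdot\partial_\eta)q$. In case (b)
the same expression equals $\int_0^\infty\tilde g'(v,v,\eta)\,dv$, by
\eqref{defect} and the identity
$\int_0^\infty(1+v\partial_v)[\tilde g(v,v,\eta)]\,dv=0$. Thus in both cases
\[
f(0)=-(2\pi)^{-d}\int_{|\eta|\le1}\operatorname{div}(\eta\,q)\,d\eta\int h
=-(2\pi)^{-d}\int_{|\eta|=1}q\,dS\int h .
\]
The statement on parameters is evident from the formulas in Steps 1 and 3.
\end{proof}

\section{Trace calculations for $T_1$, $T_2$ and $T_3$}

\begin{proposition}\label{terms}
The functions \eqref{three} belong to $\cE$, and
\[
\ell(T_1)=-\res P_+,\qquad \ell(T_2)=-\res G,\qquad \ell(T_3)=0 .
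\]
\end{proposition}

\begin{proof}
Insert \eqref{hint} and \eqref{hbd} in \eqref{three}. The kernels of $P$ and
$G$ have compact support in the patch, so the remainders are negligible by
\eqref{sob}. It suffices to treat the $j$-th term of each expansion.

\smallskip
\emph{The term $T_1$.} The value of $Pu$ at $x$ involves only $p(x,\cdot)$.
Freeze $x$ and translate it to the origin. The $j$-th term becomes
$\e^j\int_X\tr F_x(\e)\,dx$, where $F_x$ is of type (a) with data $p(x,\cdot)$
and $h_j(x,\cdot)$. By Proposition~\ref{model} it lies in $\cE$. Only $j=0$
contributes to $\ell$, and as $\int h_0(x,w)\,dw=I$ the contribution is
$-\res P_+$.

\smallskip
\emph{The term $T_2$.} Use Taylor's formula in $x_n$:
\[
h_j(x,w)=\sum_{l<L}x_n^l\,h_{jl}(x',w)+x_n^L\,h_j^L(x,w).
\]
Since the function $Gr^+\widetilde H_\e(\cdot,x)$ is evaluated at $x$, the
factor $x_n^l$ can be moved to the left of $G$. Freeze $x'$ and translate it to
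$0$. The term with indices $j,l$ becomes $\e^j\int\tr F_{x'}(\e)\,dx'$, where
$F_{x'}$ is of type (b) with data $x_n^l\tilde g(x',\cdot)$ and
$h_{jl}(x',\cdot)$. It lies in $\cE$. By \eqref{hint}, $\int h_{00}\,dw=I$ and
$\int h_{0l}\,dw=0$ for $l>0$. Hence only $j=l=0$ contributes to $\ell$, and it
gives $-\res G$.

The Taylor remainder involves $x_n^LG$, which has order $\nu-L$. It is given by
\eqref{low}(b), with $h(w)$ replaced by $h_j^L((x',v+\e w_n^-),w)$. It is
therefore of class $C^N$ on $[0,1]$ when $L>\nu+n+N$, and so is negligible.

\smallskip
\emph{The term $T_3$.} This time expand the symbol of $P$:
\[
p(x,\xi)=\sum_{l<L}x_n^l\,p^{(l)}(x',\xi)+x_n^L\,p^L(x,\xi).
\]
The powers of $x_n$ are absorbed by the boundary layer, since
$\tau^lb_\e=\e^l(\tau^lb)_\e$ and $\tau^lb\in\cB$ for $b\in\cB$. After freezing
$x'$, the contributions of $p^{(l)}$, and that of $G$ (with $l=0$), take the
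form $\e^{j+l}\int\tr F_{x'}(\e)\,dx'$ with $F_{x'}$ of type (c). They lie in
$\cE$ and are annihilated by $\ell$.

For the remainder, fix an integer $\sigma$ as in \eqref{sob}. It serves for
every $L$, because $p^L$ has order $\nu$. For $b\in\cB$, the piecewise
$H^\sigma$ norm of $b_\e(\cdot,\tau)$ is
$O(\e^{-n-\sigma}\langle\tau/\e\rangle^{-2})$. The remainder is thus
$O(\e^{L-n-\sigma})$, and so is negligible.
\end{proof}

\section{Synthesis}

\begin{proof}[Proof of Theorem \ref{main}]
Summing Proposition~\ref{terms} over the partition of unity gives \eqref{goal}.
With $\e=t^{1/2}$ this is (II), and $\tilde c'_0=\frac12\res A$.

The other two expansions are integral transforms of (II). The spectrum of $\PD$
lies outside $-W$ and its semigroup is holomorphic. By elliptic regularity and
interpolation, $e^{-t\PD}\colon L_2\to H^\sigma$ has norm
$O(t^{-\sigma/2}e^{-ct})$ for $\sigma\ge0$, with some $c>0$. The embedding
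$H^{\sigma-\nu}(X)\to L_2(X)$ is trace class when $\sigma-\nu>n$. Hence
\begin{equation}\label{trnorm}
\|Ae^{-t\PD}\|_{\Tr}\le C_\sigma t^{-\sigma/2}e^{-ct}
\qquad\text{for }\sigma>\max(0,n+\nu),\ t>0 .
\end{equation}

For large $\operatorname{Re}s$ we thus have
$\Gamma(s)\Tr(A\PD^{-s})=\int_0^\infty t^{s-1}\Tr(Ae^{-t\PD})\,dt$. The
integral over $[1,\infty)$ is entire. The integral over $(0,1]$ turns $t^a$
into $(s+a)^{-1}$, $-t^a\log t$ into $(s+a)^{-2}$, and $O(t^N)$ into a function
holomorphic for $\operatorname{Re}s>-N$. This proves (III). Since
$1/\Gamma(s)=s+O(s^2)$, the residue of $\Tr(A\PD^{-s})$ at $0$ is
$\tilde c'_0$.

Next put $z=-\lambda$. We can take $\sigma<2k$ in \eqref{trnorm}, so for
$\operatorname{Re}z>0$,
\[
\Tr\bigl(A(\PD+z)^{-k}\bigr)
=\frac1{\Gamma(k)}\int_0^\infty t^{k-1}e^{-tz}\Tr\bigl(Ae^{-t\PD}\bigr)\,dt .
\]
For $a>-k$ this transform turns $t^a$ into $C_k(a)z^{-k-a}$, where
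$C_k(a)=\Gamma(k+a)/\Gamma(k)$, and $t^a\log t$ into the $a$-derivative of that
expression. It turns $O(t^N)$ into $O((\operatorname{Re}z)^{-k-N})$. This gives
(I) on closed subsectors of $|\arg z|<\pi/2$, with
\begin{equation}\label{coeff}
c_j=C_k\bigl(\tfrac{j-n-\nu}2\bigr)\tilde c_j,\qquad
c'_l=C_k\bigl(\tfrac l2\bigr)\tilde c'_l,\qquad
c''_l=C_k\bigl(\tfrac l2\bigr)\tilde c''_l-C_k'\bigl(\tfrac l2\bigr)\tilde c'_l .
\end{equation}
As $C_k(0)=1$, we obtain $c'_0=\tilde c'_0$ and \eqref{resformula}.

It remains to reach the other rays of $W$. Parameter-ellipticity is an open
condition and the spectra are discrete, so the properties of $W$ persist when
$\theta_0$ is replaced by a slightly larger $\theta_1$. For $|\theta|<\theta_1$
the operator $e^{i\theta}P_1$ then has a region \eqref{W} of its own, and
everything above applies to it. Since
\[
(\PD+z)^{-k}=e^{ik\theta}(e^{i\theta}\PD+e^{i\theta}z)^{-k},
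\]
there is an expansion of the form (I) on closed subsectors of
$|\arg z+\theta|<\pi/2$. These half-planes cover the rays of $W$. On their
overlaps the expansions agree, by uniqueness of asymptotic expansions.
\end{proof}

\begin{remark}
When $j=l+n+\nu$, only the sums $c_j+c''_l$ and $\tilde c_j+\tilde c''_l$ are
determined by the traces. In \cite{GSc01} the relations between the
coefficients are stated as proportionalities; for the cross term in
\eqref{coeff}, compare \cite[(1.5)]{G08}. Literal proportionality can be
arranged. By \eqref{goal}, $\tilde c'_l=0$ unless $j=l+n+\nu\ge0$. In that case
split the sum so that $\tilde c_j=\tilde c'_l$, and move the cross term from
$c''_l$ to $c_j$.
\end{remark}

\section*{Appendix. Heat kernels}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We deduce Proposition~\ref{heat} from the resolvent construction for
parameter-elliptic differential boundary problems, for which we refer to
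\cite{S69} and \cite[Sect.~3.3]{G96}. The boundary estimates are restated in
similar notation in \cite[Theorem~2.4]{GG08}. The operator $A$ does not occur
here.

Let $\Sigma=\{|z|\ge1,\ |\arg z|\le\frac\pi2+\theta_0\}$. The result we quote
is the following. For $z\in\Sigma$,
\[
(\PD+z)^{-1}=Q_{z,+}+G_z,\qquad Q_z=(P_1+z)^{-1},
\]
and both resolvents are $O(|z|^{-1})$ in $L_2$ operator norm. The kernel of
$Q_z$ off the diagonal, and that of $G_z$ off the diagonal of $X'$, are
$O(|z|^{-\infty})$ with all derivatives. In a patch, the two kernels at $(y,x)$
have the expansions
\[
\sum_{j\ge0}(2\pi)^{-n}\!\int e^{i(y-x)\cdot\xi}q_j(y,\xi,z)\,d\xi,\qquad
\sum_{j\ge0}(2\pi)^{1-n}\!\int e^{i(y'-x')\cdot\xi'}r_j(y',y_n,x_n,\xi',z)\,d\xi',
\]
with errors that are $O(|z|^{-N})$ in $C^N$ after sufficiently many terms. Here
$q_0=(p_1^0+z)^{-1}$, where $p_1^0$ is the principal symbol of $P_1$. The $q_j$
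and $r_j$ are smooth, holomorphic in $z$, and satisfy, for $\rho\ge1$,
\begin{equation}\label{rhom}
\begin{aligned}
q_j(y,\rho\xi,\rho^2z)&=\rho^{-2-j}q_j(y,\xi,z),\\
r_j(y',y_n/\rho,x_n/\rho,\rho\xi',\rho^2z)&=\rho^{-1-j}r_j(y',y_n,x_n,\xi',z).
\end{aligned}
\end{equation}
With $\kappa=|\xi'|+|z|^{1/2}$, they obey the estimates
\begin{equation}\label{rest}
\begin{aligned}
|\partial_y^\beta\partial_\xi^\alpha\partial_z^Mq_j|
&\le C(|\xi|+|z|^{1/2})^{-2-j-|\alpha|-2M},\\
|\partial_{y'}^\beta\partial_{\xi'}^\alpha\partial_{y_n,x_n}^\gamma\partial_z^Mr_j|
&\le C\kappa^{-1-j-|\alpha|+|\gamma|-2M}e^{-c\kappa(x_n+y_n)} .
\end{aligned}
\end{equation}

\begin{proof}[Proof of Proposition \ref{heat}]
Orient $\partial\Sigma$ upwards. Then
\[
e^{-\e^2\PD}=\frac1{2\pi i}\int_{\partial\Sigma}
e^z\,(\PD+\e^{-2}z)^{-1}\,\e^{-2}\,dz,
\]
and likewise for $P_1$. A kernel that is $O(|z|^{-N})$ in $C^N$ contributes
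$O(\e^{2N-2})$ in $C^N$. This accounts for the remainders and for the two
$O(\e^\infty)$ statements. By \eqref{rhom} with $\rho=1/\e$, the terms $q_j$
and $r_j$ contribute
\[
\e^{j-n}h_j^*\Bigl(y,\frac{y-x}\e\Bigr)\qquad\text{and}\qquad
\e^{j-n}b_j^*\Bigl(y',\frac{y-(x',0)}\e,\frac{x_n}\e\Bigr),
\]
where $h^*_j$ and $b^*_j$ are the inverse Fourier transforms, in $\xi$ and
$\xi'$ respectively, of
\[
\frac1{2\pi i}\int_{\partial\Sigma}e^zq_j\,dz
\qquad\text{and}\qquad
\frac1{2\pi i}\int_{\partial\Sigma}e^zr_j\,dz .
\]
Integrate by parts $M$ times in $z$ and use \eqref{rest} with $M$ arbitrary.
This shows that the two integrals are Schwartz functions of $\xi$ and of
$(\xi',y_n,x_n)$ respectively, depending smoothly on $y$ and $y'$. For $j=0$
and $\xi=0$ the first one equals $I$, so $\int h^*_0(y,w)\,dw=I$. Now
Taylor-expand the first arguments $y=x+\e w$ and $y'=x'+\e w'$ at $x$ and $x'$.
This gives \eqref{hint} with $h_0=h_0^*$, and \eqref{hbd} for $y_n\ge0$.

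For $y_n<0$ the left-hand side of \eqref{hbd} is $-\widetilde H_\e$. On the set
$y_n\le0\le\tau$ we have $|y-\tau e_n|^2\ge|y|^2+\tau^2$, so $h(y-\tau e_n)$ is
a Schwartz function of $(y,\tau)$ there whenever $h\in\cS(\R^n)$. Hence
\eqref{hbd} on this side follows from \eqref{hint} by Taylor expansion of
$h_j((x',x_n),\cdot)$ in $x_n=\e\tau$.
\end{proof}

\end{document}
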